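\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Optimal Error for a Rayleigh Gas]{The Optimal Error and Time Scale in the Derivation of the Linear Boltzmann Equation from a Rayleigh Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the error in the Boltzmann-Grad limit of a Rayleigh gas of $N=\ep^{-2}$ spheres of diameter $\ep$ on the three-dimensional torus. In the model of Matthies, Stone and Theil, and under their hypotheses, the total variation distance between the distribution of the tagged particle at time $T$ and the solution of the linear Boltzmann equation is bounded above and below by constant multiples of $\min\{1,\ep(1+T)\}$. The obstruction at $T\sim1/\ep$ is an inelastic collapse of the dynamics. For collision histories the same two-sided bound also holds when the background particles recoil. With recoil and a Maxwellian background, the error for the one-particle distribution is $O(\ep+\ep^2T)$, so the equation is valid for all times $o(N)$. For fixed $T$, convergence requires only that the background density has a finite first moment.
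\end{abstract}

\maketitle

\section{Introduction}

A derivation of a kinetic equation from particle dynamics should say how accurate the equation is and for how long it can be trusted. For the hard sphere gas, Lanford \cite{lanford} proved convergence for short times, and Deng, Hani and Ma \cite{DHM} extended it to the lifespan of a regular solution. For a tagged particle in a hard sphere gas at equilibrium, the linear Boltzmann equation was obtained in \cite{BLLS}, and error estimates on slowly diverging time intervals are proved in \cite{BGS,Fou}. This paper concerns the ideal Rayleigh gas, whose background particles do not interact with each other. There both questions can be answered up to constants.

\subsection{The Lorentz and Rayleigh Gas}

For fixed random scatterers the kinetic limit goes back to Gallavotti \cite{Gal} and Spohn \cite{Sp78}. Lutsko and T\'oth \cite{LT} coupled this Lorentz gas in $\R^3$ with its Markovian limit so that the two agree for times $o(1/\ep)$. They also proved an invariance principle for times $o(\ep^{-2}|\log\ep|^{-2})$. Their estimates use that the successive velocities of the limit are independent and have unit length.

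For moving scatterers, an approach under moment conditions is described in \cite[Section II.B]{Sp80}. Matthies, Stone and Theil \cite{MST} used the collision trees of \cite{MT} to prove convergence in total variation on every fixed time interval, without a rate. Their background need not be in equilibrium, but its density $g_0$ must have finite energy and be $O(|w|^{-4})$. Heterogeneous backgrounds are treated in \cite{MS}, and a gas with annihilation in \cite{NWL}.

The best estimate for this setting that we know of is due to Matthies and Syntaka \cite{MSy1}. They let the background particles recoil, assume that $g_0$ has a third moment and is $O(|w|^{-5})$, and obtain an error $O(\ep^\alpha)$ up to time $\ep^{-(11-52\alpha)/103}$, for $0<\alpha<11/52$. For certain short range potentials and fat-tailed backgrounds in $\R^3$ they obtain $O(\ep^\alpha)$ up to time $\ep^{-(2-12\alpha)/9}$, for $0<\alpha<1/6$ \cite{MSy2}.

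Under the hypotheses of \cite{MST}, with or without recoil, we prove an error $O(\ep^\alpha)$ up to time $\ep^{-(1-\alpha)}$ for every $0<\alpha\le1$. We also prove a matching lower bound.

\subsection{Inelastic Collapse}

The background particles of \cite{MST} keep their velocities in a collision. The tagged particle therefore moves among scatterers with restitution coefficient zero; compare \cite[Section 5.2]{NVW}. Inelastic particles can collide infinitely often in finite time \cite{ZK,DV}. Dolmaire and Nota \cite{DN} proved that this has probability zero for fixed Poisson scatterers with a positive restitution coefficient. We show that in the model of \cite{MST} it occurs at a rate of order $\ep$, when the tagged particle enters the wedge between two overlapping scatterers.

\section{Model and Main Result}

Let $U=\R^3/\Z^3$ and $N\ep^2=1$. We write $|x|_U$ for the distance from $x$ to $\Z^3$, $\jb v=1+|v|$, and $\|m\|=\sup_{|\varphi|\le1}\int\varphi\dd m$ for the total variation norm. The tagged particle has as initial law a probability measure $f_0$ on $U\times\R^3$. Independently, $N$ background particles are drawn independently from $\mu=g_0(w)\dd y\dd w$, where $g_0$ is a probability density on $\R^3$.

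All particles move freely until the tagged particle, at $(x,v)$, meets a background particle at $(x+\ep\nu,w)$ with $\nu\in\mathbb S^2$. Its velocity then becomes
\[ v'=v-((v-w)\cdot\nu)\nu . \]
We consider two rules for the background particle:
\[ \text{(A)}\quad w'=w,\qquad\qquad \text{(B)}\quad w'=w+((v-w)\cdot\nu)\nu . \]
Model (A) is that of \cite{MST}. Model (B) is the elastic one used in \cite{MS,MSy1}.

A contact is \emph{regular} if it involves a single background particle, $(v-w)\cdot\nu>0$ and $v'\ne w'$. The lifespan $T_*$ is the first time at which a contact is not regular or collision times accumulate. As in \cite{MST}, configurations with an initial overlap are discarded, so we set $T_*=0$ for them. The distribution of the tagged particle is
\[ \hat f^N_t(\Omega)=\PP\big(T_*>t,\ (x(t),v(t))\in\Omega\big). \]

Put
\[ \beta(v,w,\nu)=g_0(w)[(v-w)\cdot\nu]_+,\qquad \lambda(v)=\iint\beta\dd\nu\dd w=\pi\int|v-w|g_0(w)\dd w . \]
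The linear Boltzmann equation is
\begin{equation}\label{eq-LB}
\partial_tf_t+v\cdot\partial_xf_t=L^*f_t,\qquad L\varphi(v)=\iint\beta(v,w,\nu)\big(\varphi(v')-\varphi(v)\big)\dd\nu\dd w ,
\end{equation}
where the adjoint $L^*$ is the operator $Q^+-Q^-$ of \cite{MST}. By $f_t$ we mean the solution given by the Duhamel series, which is the law of the jump process with generator $v\cdot\partial_x+L$. Under the hypotheses of \cite{MST} this is their mild solution. We also compare the laws $\hat P_T$ and $P_T$ of the whole collision history on $[0,T]$, for the particle system and for the jump process. They are defined in section~\ref{sec-trees}.

\begin{deff}
The data $f_0,g_0$ are admissible if
\[ \int\jb v\dd f_0<\infty,\qquad \int\jb w^2g_0(w)\dd w<\infty,\qquad \operatorname*{ess\,sup}_w\,\jb w^4g_0(w)<\infty . \]
\end{deff}

In \cite{MST} it is assumed in addition that $f_0$ has a density and finite energy.

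\begin{thm}\label{thm-main}
Let $f_0,g_0$ be admissible. There are $c,C,\ep_0>0$, depending only on $g_0$ and $\int\jb v\dd f_0$, such that the following holds for all $\ep<\ep_0$ and all $T\ge0$, with $\Delta=\min\{1,\ep(1+T)\}$.
\begin{enumerate}
\item[(i)] In both models, $\|\hat f^N_T-f_T\|\le\|\hat P_T-P_T\|$ and $c\Delta\le\|\hat P_T-P_T\|\le C\Delta$.
\item[(ii)] In model (A),
\[ c\Delta\le\|\hat f^N_T-f_T\|\le C\Delta . \]
If $T\ge1$, then with probability at least $c\Delta$ the tagged particle has infinitely many collisions before time $T$.
\end{enumerate}
\end{thm}

In model (A) the error at time $T=T(\ep)$ therefore tends to zero if and only if $\ep T\to0$. For fixed times the hypotheses can be reduced to the one that \eqref{eq-LB} needs in order to make sense.

\begin{thm}\label{thm-min}
Let $f_0$ be any probability measure and let $\int|w|g_0(w)\dd w<\infty$. In both models, $\sup_{t\le T}\|\hat f^N_t-f_t\|\le\sup_{t\le T}\|\hat P_t-P_t\|\to0$ as $\ep\to0$, for every $T<\infty$.
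\end{thm}

With recoil, the one-particle distribution can remain accurate long after the histories have ceased to be so. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\begin{thm}\label{thm-max}
Consider model (B) with $g_0=M$. If $f_0$ has a density bounded by $KM(v)$, then for all small $\ep$
\[ \|\hat f^N_t-f_t\|\le CK(\ep+\ep^2t)\qquad\text{for all }t\ge0, \]
with an absolute constant $C$. If $f_0$ is any probability density and $T_N=o(N)$, then $\sup_{t\le T_N}\|\hat f^N_t-f_t\|\to0$.
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item Theorem~\ref{thm-main}(ii) shows that Proposition 2.1 of \cite{MST} (arXiv version of March 2016), which asserts that model (A) is almost surely well defined, does not hold. Its proof transports a measure estimate along the flow, and only flow (B) preserves Lebesgue measure. The convergence theorem of \cite{MST} is not affected.
\item Conditioning on the absence of initial overlap changes $\hat P_T$ by $O(\ep)$. The lower bounds remain true for $T\ge1$, by theorem~\ref{thm-low}.
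\item If model (A) is continued beyond $T_*$ by any rule, the upper bounds and the lower bound for histories (for $T\ge1$) are unchanged. The lower bound for $\hat f^N_T$ comes from the loss of mass, and we do not claim it for such continuations.
\item If $g_0$ has no first moment then $\lambda\equiv\infty$, so the moment condition in theorem~\ref{thm-min} cannot be dropped.
\item We do not know whether theorem~\ref{thm-max} extends to backgrounds out of equilibrium, or to times beyond $N$.
\end{enumerate}

\subsection{Method of Proof}
We bound $\hat P_T$ from below on a set of good trees, and use that $P_T$ has mass one. This scheme is taken from \cite{Gal,Sp78,MST}. It leaves the task of estimating the bad trees under $P_T$.

The main new step, in section~\ref{sec-ideal}, is a small ball estimate for the jump process seen from a moving particle. It holds uniformly in both velocities and treats all periodic images at once. The proof combines a Fourier majorant, as in Esseen's concentration inequality \cite{Ess}, with the fact that a uniform point of a sphere in $\R^3$ has uniformly distributed coordinates. It gives recollision probabilities $\ep$, $\ep^2|\log\ep|$ and $\ep^2$ after one, two and at least three intermediate collisions. The same orders are noted for the Lorentz gas in \cite{LT}.

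Section~\ref{sec-emp} compares $\hat P_T$ with $P_T$. Section~\ref{sec-conv} proves the upper bounds and section~\ref{sec-low} the lower bounds. Section~\ref{sec-max} proves theorem~\ref{thm-max} by a different argument. In equilibrium the total collision rate is known exactly, so a lower bound on the rate of first collisions is an upper bound on the rate of recollisions.

Throughout, $\ep$ is small and $c,C$ denote positive constants that do not depend on $\ep$ or $T$.

\subsection{Tree Set Up}\label{sec-trees}
A tree on $[0,T]$ is a list
\[ \Phi=\big((x_0,v_0),(t_1,\nu_1,w_1),\dots,(t_n,\nu_n,w_n)\big),\qquad 0=t_0<t_1<\dots<t_n\le T. \]
The collision rule determines the velocities $V_0=v_0,V_1,\dots,V_n$ of the tagged particle and the outgoing background velocities $w_j'$. This gives a path $(X(t),V(t))$, with $X$ lifted to $\R^3$. \emph{Flight $i$} is the interval $[t_i,t_{i+1})$, and the last flight is $[t_n,T]$. Put $\Lambda=\int_0^T\lambda(V(t))\dd t$.

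The idealized distribution is
\begin{equation}\label{eq-P}
P_T(\mathrm d\Phi)=f_0(\mathrm dx_0\dd v_0)\,e^{-\Lambda}\prod_{j=1}^n\beta(V_{j-1},w_j,\nu_j)\dd t_j\dd\nu_j\dd w_j .
\end{equation}
The empirical distribution $\hat P_T$ is the law, restricted to $\{T_*>T\}$, of the corresponding list for the particle system. The images of $P_T$ and $\hat P_T$ under $\Phi\mapsto(X(T),V(T))$ are $f_T$ and $\hat f^N_T$.

To collision $j$ we attach a particle with position
\[ Y_j(t)=X(t_j)+\ep\nu_j+(t-t_j)\times\begin{cases}w_j,&t\le t_j,\\ w_j',&t\ge t_j.\end{cases} \]

\begin{deff}
Particle $j$ interferes at time $t$ if $|X(t)-Y_j(t)-k|\le2\ep$ for some $k\in\Z^3$, where $k=0$ is not counted during flights $j-1$ and $j$. A tree is good if $(V_{j-1}-w_j)\cdot\nu_j>0$ and $V_j\ne w_j'$ for all $j$, and no particle interferes at any time in $[0,T]$.
\end{deff}

The first two conditions hold $P_T$-almost surely. They imply $|X(t)-Y_j(t)|>\ep$ for $t\neq t_j$ in flights $j-1$ and $j$. In a good tree, therefore, particle $j$ touches the tagged particle only at time $t_j$.

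\section{The Idealized Distribution}\label{sec-ideal}

The aim of this section is the following estimate.

\begin{thm}\label{thm-ideal}
If $g_0$ has a finite first moment, then $P_T(\Phi\text{ is not good})\to0$ as $\ep\to0$. If $f_0,g_0$ are admissible, then $P_T(\Phi\text{ is not good})\le C\ep(1+T)$.
\end{thm}

We assume from now on that $g_0$ has a finite first moment. The function $\lambda$ is continuous and positive, and $\lambda(v)/|v|\to\pi$ at infinity. Hence
\begin{equation}\label{eq-lam}
c\jb v\le\lambda(v)\le C\jb v,\qquad \frac{|v-w|}{\lambda(v)}\le C\jb w .
\end{equation}

We regard \eqref{eq-P} as the law of a process that runs for all times. Given the past and $V_i=v$, the next mark $(\nu_{i+1},w_{i+1})$ has density $\beta(v,w,\nu)/\lambda(v)$. In particular $w_{i+1}$ has density
\begin{equation}\label{eq-partner}
\pi|v-w|g_0(w)/\lambda(v)\le C\jb wg_0(w).
\end{equation}
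The flight times are $t_{i+1}-t_i=e_i/\lambda(V_i)$, where the $e_i$ are standard exponential variables, independent of each other and of the marks. Let $\mathcal F_i$ be generated by the tree up to and including time $t_i$.

\begin{lem}\label{lem-kin}
Fix $v\ne w$ and let $\nu$ have density proportional to $[(v-w)\cdot\nu]_+$. Then $v'$ is uniform on the sphere with diameter $[v,w]$. In both models $|v'-w'|\le|v-w|$, and the direction of $v'-w'$ has density at most $4$ with respect to the uniform law. Moreover
\begin{equation}\label{eq-sin}
\int_{\mathbb S^2}\frac{[(v-w)\cdot\nu]_+}{|v'-w'|}\dd\nu\le2\pi .
\end{equation}
\end{lem}

\begin{proof}
The angle $\theta$ between $\nu$ and $v-w$ has density $\sin2\theta$ on $(0,\pi/2)$. We have $v'=\frac12(v+w)+\frac12|v-w|\sigma$, where the unit vector $\sigma$ makes the angle $\pi-2\theta$ with $v-w$. Hence $\sigma$ is uniform. In model (B), $v'-w'=|v-w|\sigma$. In model (A), $v'-w'$ has length $|v-w|\sin\theta$ and makes the angle $\pi/2-\theta$ with $v-w$, so its direction has relative density $4\sin\theta$. In both cases the integral in \eqref{eq-sin} is at most $2\pi\int_0^{\pi/2}\cos\theta\dd\theta$.
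\end{proof}

\begin{lem}\label{lem-mom}
Almost surely $t_i\to\infty$, so $P_T$ is a probability measure. If $f_0,g_0$ are admissible, then
\[ \sup_{t\ge0}\E\jb{V(t)}\le C,\qquad \E\Big[1+n+\Lambda+\sum_{i\ge0}\one_{t_i\le T}\jb{V_i}\Big]\le C(1+T), \]
and $\E\jb{V(1)}$ is bounded by a constant that depends only on $g_0$.
\end{lem}

The proof is in section~\ref{sec-aux}. We turn to the small ball estimate. Define
\[ \omega_1(r)=r^2,\qquad \omega_2(r)=r^3|\log r|,\qquad \omega_l(r)=r^3\quad(l\ge3). \]

\begin{prop}\label{prop-ball}
Start the process from $V_0=v$, fix $w,y\in\R^3$, and put $b_i=(V_i-w)/\lambda(V_i)$. For $l\ge1$ and $0<r\le1/4$,
\[ \PP\Big(\Big|y+\sum_{i=0}^le_ib_i\Big|_U\le r\Big)\le C\Big(1+\frac1{|b_0|+r}\Big)\omega_l(r), \]
where $C$ depends only on $g_0$.
\end{prop}

\begin{proof}
We first show that, for $\xi\in\Z^3$,
\begin{equation}\label{eq-step}
\E\Big[\frac1{1+(2\pi\xi\cdot b_{i+1})^2}\,\Big|\,V_0,\dots,V_i\Big]\le\frac C{\jb\xi}.
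\end{equation}
Let $\xi\ne0$ and condition also on $w_{i+1}=u$. By lemma~\ref{lem-kin}, $\xi\cdot V_{i+1}$ is uniform on an interval of length $|\xi||V_i-u|$. Also $\lambda(V_{i+1})\le\ell:=C(\jb{V_i}+|u|)$. The conditional expectation is therefore at most
\[ \frac1{|\xi||V_i-u|}\int_\R\frac{\mathrm ds}{1+(2\pi s/\ell)^2}=\frac{\ell}{2|\xi||V_i-u|}. \]
We integrate against the density $\pi|V_i-u|g_0(u)/\lambda(V_i)$. The factor $|V_i-u|$ cancels, and \eqref{eq-lam} gives \eqref{eq-step}.

Let $J=\lfloor1/(2r)\rfloor$ and
\[ F(x)=\prod_{p=1}^3\Big(\frac{\sin\pi Jx_p}{J\sin\pi x_p}\Big)^2 . \]
Then $F\ge0$, and $F\ge(2/\pi)^6$ where $|x|_U\le r$. The Fourier coefficients of $F$ lie in $[0,J^{-3}]$ and vanish unless $|\xi|_\infty<J$.

Put $m=\min\{l,3\}$. Condition on the velocities and on the $e_i$ with $i>m$. Since $F\ge0$, we may multiply $e_0,\dots,e_m$ by independent fair signs at the cost of a factor $2^{m+1}$ in the expectation of $F(y+\sum e_ib_i)$. A signed exponential variable has characteristic function $1/(1+s^2)$. Expanding $F$, and then applying \eqref{eq-step} $m$ times, we bound the probability by
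\[ Cr^3\sum_{|\xi|_\infty<J}\E\prod_{i=0}^m\frac1{1+(2\pi\xi\cdot b_i)^2}\le Cr^3\sum_{|\xi|_\infty<J}\frac{\jb\xi^{-m}}{1+(2\pi\xi\cdot b_0)^2}. \]
We may suppose that the first coordinate of $b_0$ is the largest in modulus. Use $\jb\xi\ge\jb{(\xi_2,\xi_3)}$ and sum over $\xi_1$ first. This gives a factor at most
\[ C\min\{J,1+1/|b_0|\}\le C\big(1+1/(|b_0|+r)\big). \]
The remaining sum of $\jb{(\xi_2,\xi_3)}^{-m}$ is $O(1/r)$, $O(|\log r|)$ and $O(1)$ for $m=1,2,3$ respectively.
\end{proof}

A flight that passes close to a point has a fair chance of ending there. Precisely, if $e$ is a standard exponential variable and $z,b\in\R^3$, then
\begin{equation}\label{eq-end}
\PP\big(|z+sb|_U\le r\text{ for some }s\in[0,e]\big)\le\Big(1+\frac{|b|}\ep\Big)\PP\big(|z+eb|_U\le r+\ep\big).
\end{equation}
Indeed, let $s_0$ be the first $s\ge0$ with $|z+sb|_U\le r$. The left side equals $\exp(-s_0)$. The event on the right contains $\{s_0\le e\le s_0+\ep/|b|\}$, whose probability is at least $\exp(-s_0)\,\ep/(\ep+|b|)$.

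For $i,l\ge0$, let $I^-_{i,l}$ be the event that particle $i+1+l$ interferes during flight $i$. Let $I^+_{i,l}$ be the event that particle $i+1$ interferes during flight $i+1+l$.

\begin{lem}\label{lem-int}
For fixed $i,l$ we have $\PP(I^\pm_{i,l})\to0$ as $\ep\to0$. If the data are admissible, then
\[ \PP(I^\pm_{i,0}\mid\mathcal F_i)\le C\ep\jb{V_i},\qquad \PP(I^\pm_{i,l}\mid\mathcal F_i)\le C\ep^{-1}\omega_l(4\ep)\jb{V_i}\quad(l\ge1). \]
\end{lem}

\begin{proof}
By the Markov property and dominated convergence we may take $i=0$ and $V_0=v$ fixed. There are four cases.

\emph{The event $I^-_{0,l}$ with $l\ge1$.} Write $w=w_{l+1}$ and $b_i=(V_i-w)/\lambda(V_i)$. Following the relative position backwards from time $t_{l+1}$, we see that the event implies
\[ \Big|sb_0+\sum_{i=1}^le_ib_i\Big|_U\le3\ep\quad\text{for some }s\in[0,e_0]. \]
Given flights $0,\dots,l$, the density of $w$ satisfies \eqref{eq-partner}, so we may treat $w$ as fixed and integrate against $C\jb wg_0(w)$. For fixed $w$ apply \eqref{eq-end} to $e_0$, and then proposition~\ref{prop-ball} with $r=4\ep$. By \eqref{eq-lam},
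\[ \Big(1+\frac{|b_0|}\ep\Big)\Big(1+\frac1{|b_0|+4\ep}\Big)\le\frac{1+\ep+|b_0|}\ep\le\frac{C\jb w}\ep . \]
Hence
\[ \PP(I^-_{0,l})\le C\int\jb wg_0(w)\min\{1,\jb w\ep^{-1}\omega_l(4\ep)\}\dd w , \]
which gives both assertions.

\emph{The event $I^+_{0,l}$ with $l\ge1$.} Condition on the first mark $(\nu,w)$, and now let $b_i=(V_i-w')/\lambda(V_i)$, so that $|b_i|\le C\jb{w'}$. The event says that $|-\ep\nu+\sum_{i=1}^le_ib_i+sb_{l+1}|_U\le2\ep$ for some $s\le e_{l+1}$. Apply \eqref{eq-end} to $e_{l+1}$, and proposition~\ref{prop-ball} to the process started from $V_1=v'$. The conditional probability is at most
\[ C\jb{w'}\Big(1+\frac{\lambda(v')}{|v'-w'|}\Big)\ep^{-1}\omega_l(4\ep), \]
which tends to zero for almost every mark. Both $\jb{w'}$ and $\lambda(v')$ are at most $C(\jb v+|w|)$. By \eqref{eq-sin}, for admissible data the average over the mark is at most
\[ \frac{C\ep^{-1}\omega_l(4\ep)}{\lambda(v)}\int(\jb v+|w|)^2g_0(w)\dd w\le C\ep^{-1}\omega_l(4\ep)\jb v . \]

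In the two remaining cases there is a single flight, of duration $\tau$ and relative velocity $u$. Interference implies
\begin{equation}\label{eq-wind}
|su-k|\le3\ep\quad\text{for some }s\in[0,\tau]\text{ and }k\in\Z^3\setminus\{0\}.
\end{equation}
Then $\tau|u|\ge|k|/2$, and $u$ lies in a cone $\mathcal C_k$ of solid angle $O(\ep^2/|k|^2)$. We use that $\sum_{k\ne0}|k|^{-2}e^{-c|k|/D}\le CD$ for every $D>0$.

\emph{The event $I^+_{0,0}$.} Here $u=v'-w'$, and $\tau$ is exponential with rate $\lambda(v')\ge c$. By lemma~\ref{lem-kin}, the probability given $w$ is at most
\[ C\ep^2\sum_{k\neq0}|k|^{-2}e^{-c|k|/|v-w|}\le C\ep^2|v-w| . \]
This tends to zero. For admissible data its average over $w$ is at most $C\ep^2\jb v$.

\emph{The event $I^-_{0,0}$.} Here $u=v-w$, and $\tau$ is independent of $w$. As $\ep\to0$ the events \eqref{eq-wind} decrease to an event on which $u$ is parallel to a nonzero lattice vector. This is a null event because $w$ has a density.

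For admissible data, \eqref{eq-partner} gives $\PP(\jb w>1/\ep)\le C\ep$. Consider the shell $D\le\jb w<2D$, where $D\le1/\ep$ is a power of two. There the density of $w$ is at most $CD^{-3}$, and $\PP(\tau|u|\ge|k|/2\mid w)\le e^{-c|k|/D}$ by \eqref{eq-lam}. The part of the shell where $v-w\in\mathcal C_k$ has volume at most $C\ep^2|k|^{-2}(|v|+D)^2D$. Summing over $k$ and $D$,
\[ \PP(I^-_{0,0})\le C\ep+C\ep^2\sum_D\frac{(|v|+D)^2}D\le C(\ep+\ep^2|v|^2). \]
Since $\min\{1,\ep^2|v|^2\}\le\ep|v|$, the probability is at most $C\ep\jb v$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-ideal}]
Up to a null set, if the tree is not good then $I^-_{i,l}$ or $I^+_{i,l}$ occurs for some $i$ with $t_i\le T$ and some $l\le n$. The first assertion follows, because $n$ is almost surely finite and its law does not depend on $\ep$.

For admissible data, note that $\sum_{1\le l\le1/\ep}\ep^{-1}\omega_l(4\ep)\le C\ep$. Since $\{t_i\le T\}\in\mathcal F_i$, lemmas~\ref{lem-int} and~\ref{lem-mom} give
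\[ P_T(\Phi\text{ is not good})\le\PP(n>1/\ep)+C\ep\,\E\sum_{i\ge0}\one_{t_i\le T}\jb{V_i}\le C\ep(1+T).\qedhere \]
\end{proof}

\section{The Empirical Distribution}\label{sec-emp}

\begin{thm}\label{thm-emp}
In both models, on the set of good trees,
\[ \hat P_T(\mathrm d\Phi)\ge\big(1-C\ep(1+n+\Lambda)\big)P_T(\mathrm d\Phi). \]
\end{thm}

We prove this in a form that also serves for the lower bounds. The initial data of the free particles that would touch the tagged path form the set
\[ \mathcal E_T=\{(y,w):|y+tw-X(t)|_U\le\ep\text{ for some }t\in[0,T]\}. \]
A ball of radius $\ep$ moved along a path of length $\ell$ sweeps out a volume of at most $\frac43\pi\ep^3+\pi\ep^2\ell$. Applying this to $X(t)-tw$ and integrating over $w$ gives
\begin{equation}\label{eq-tube}
\mu(\mathcal E_T)\le\tfrac43\pi\ep^3+\ep^2\Lambda .
\end{equation}
Write $(N)_m=N(N-1)\cdots(N-m+1)$.

\begin{lem}\label{lem-formula}
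Let $\mathcal A$ be a measurable set of good trees with $n\le N$. For $\Phi\in\mathcal A$ let $H(\Phi)$ be a permutation invariant subset of $(\mathcal E_T^c)^{N-n}$, depending measurably on $\Phi$. Consider the event that, for some $\Phi\in\mathcal A$, the tagged particle starts at $(x_0,v_0)$, $n$ background particles start at the points $(Y_j(0),w_j)$, and the others form a point of $H(\Phi)$. On this event $T_*>T$ and the collision history is $\Phi$. Its probability is
\[ \int_{\mathcal A}\frac{(N)_n}{N^n}\,e^\Lambda\,\mu^{\otimes(N-n)}(H(\Phi))\,P_T(\mathrm d\Phi). \]
\end{lem}

\begin{proof}
The first assertion follows from the definitions of a good tree and of $\mathcal E_T$. The dynamics is deterministic, so a configuration in the event determines $\Phi$ and the ordered labels of the $n$ colliding particles. There are $(N)_n$ choices of labels. For each choice, change variables from the initial data of these particles to the marks $(t_j,\nu_j,w_j)$, using $Y_j(0)=X(t_j)+\ep\nu_j-t_jw_j$. This map is injective and triangular, and its Jacobian is $\prod_j\ep^2(V_{j-1}-w_j)\cdot\nu_j$. Now use $\ep^2=1/N$ and \eqref{eq-P}.
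\end{proof}

\begin{lem}\label{lem-ineq}
For every $C_1$ there is $C_2\ge1$ with the following property for small $\ep$. If $n,\Lambda\le1/\ep$, $m\le n+2$ and $0\le\eta\le C_1\ep^3+\ep^2\Lambda$, then
\[ (N)_mN^{-m}(1-\eta)^Ne^\Lambda\ge1-C_2\ep(1+n+\Lambda). \]
\end{lem}

\begin{proof}
We have $(N)_mN^{-m}\ge1-\ep^2m^2\ge1-3\ep m$. Since $\eta\le2\ep\le1/2$,
\[ N\log(1-\eta)\ge-N\eta(1+\eta)\ge-(C_1\ep+\Lambda)(1+2\ep).\qedhere \]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-emp}]
Taking $C\ge1$, there is nothing to prove if $n$ or $\Lambda$ exceeds $1/\ep$. Otherwise take $H=(\mathcal E_T^c)^{N-n}$ in lemma~\ref{lem-formula}, and apply \eqref{eq-tube} and lemma~\ref{lem-ineq}.
\end{proof}

\section{Convergence}\label{sec-conv}

\begin{proof}[Proof of theorem~\ref{thm-min} and of the upper bounds in theorem~\ref{thm-main}]
Taking images does not increase the norm, so $\|\hat f^N_T-f_T\|\le\|\hat P_T-P_T\|$. The mass of $\hat P_T$ is at most that of $P_T$, so $\|\hat P_T-P_T\|$ is at most twice the mass of $(P_T-\hat P_T)_+$. By theorem~\ref{thm-emp},
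\[ \|\hat P_T-P_T\|\le2P_T(\Phi\text{ is not good})+2\,\E\min\{1,C\ep(1+n+\Lambda)\}. \]
The right side is nondecreasing in $T$. Under the hypothesis of theorem~\ref{thm-min} it tends to zero, by theorem~\ref{thm-ideal} and dominated convergence. For admissible data it is at most $C\ep(1+T)$, by theorem~\ref{thm-ideal} and lemma~\ref{lem-mom}. Finally, the norm never exceeds $2$.
\end{proof}

\section{Optimality}\label{sec-low}

In this section the data are admissible. We say that the dynamics \emph{breaks} when collision times accumulate in model (A), and when a background particle is hit for the second time in model (B).

\begin{thm}\label{thm-low}
For $T\ge1$, the probability that there is no initial overlap and the dynamics breaks before time $T$ is at least $c\min\{1,\ep T\}$.
\end{thm}

The mechanism is the following three-particle configuration. It is constructed in section~\ref{sec-aux}.

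\begin{lem}\label{lem-trap}
For every $R>0$ there are $\kappa,R'>0$ with the following property. For each $|v|\le R$ there are disjoint balls $G_1,G_2\subset\{1<|p|<2\}$ and a ball $W\subset\{|w|\le R'\}$, depending measurably on $v$, with $|G_i|\ge\kappa$ and $\int_Wg_0\ge\kappa$, such that for all $p_i\in G_i$ and $w_i\in W$:
\begin{enumerate}
\item[(a)] $p_i\cdot(v-w_i)<0$ for $i=1,2$;
\item[(b)] the system formed by a tagged particle at $(x,v)$ and two background particles at $(x-\ep p_i,w_i)$ breaks at a time less than $\ep$, and until then $|x(s)-x-sv|<\ep$.
\end{enumerate}
\end{lem}

We also need an elementary bound. For every unit cube $Q\subset\R^3$, every $y\in\R^3$ and all $a,r>0$,
\begin{equation}\label{eq-cube}
\big|\{w\in Q:|y+aw|_U\le r\}\big|\le Cr^3(1+a^{-3}).
\end{equation}
For $r\le1$ the set is covered by $O((1+a)^3)$ balls of radius $r/a$, and for $r\ge1$ the bound is trivial.

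By lemma~\ref{lem-mom} we can fix $R$ with $\PP(|V(s)|\le R)\ge3/4$ for all $s$. Take $\kappa,R'$ from lemma~\ref{lem-trap}, and fix $\alpha\in(0,1/4]$ such that
\[ \alpha(R+R')\le\tfrac12,\qquad 2\alpha\sup_{|v|\le R}\lambda(v)\le\tfrac14 . \]
For a tree on $[0,t]$ with final velocity $v$, where $|v|\le R$, let
\[ \mathcal D=\{(y,w):|y+(t+s)w-X(t)-sv|_U\le2\ep\text{ for some }s\in[0,\ep]\}. \]
As in \eqref{eq-tube}, $\mu(\mathcal E_t\cup\mathcal D)\le C_1\ep^3+\ep^2\Lambda$ for a constant $C_1$. Let $C_2$ be the corresponding constant of lemma~\ref{lem-ineq}.

\begin{deff}
A tree on $[0,t]$, with $t\ge\alpha$, is safe if
\begin{enumerate}
\item[(S1)] it is good and $C_2\ep(1+n+\Lambda)\le1/2$;
\item[(S2)] it has no collision in $(t-\alpha,t]$ and $v=V(t)$ satisfies $|v|\le R$;
\item[(S3)] $|X(t)+sv-Y_j(t+s)|_U>2\ep$ for all $j\le n$ and $s\in[0,\ep]$.
\end{enumerate}
\end{deff}

\begin{lem}\label{lem-safe}
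There is $\delta>0$ such that $P_t(\Phi\text{ is safe})\ge1/4$ for small $\ep$ and $\alpha\le t\le\delta/\ep$.
\end{lem}

\begin{proof}
Run the jump process up to time $t+\ep$. With probability at least $9/16$ we have $|V(t-\alpha)|\le R$ and there is no jump in $(t-\alpha,t+\ep]$. By theorem~\ref{thm-ideal} and lemma~\ref{lem-mom}, outside an event of probability $C(\ep+\delta)$ the tree on $[0,t+\ep]$ is good and the inequality in (S1) holds. By \eqref{eq-sin}, collisions with $|v'-w'|\le3\ep/\alpha$ occur at rate at most $6\pi\ep/\alpha$. So outside an event of probability $6\pi\delta/\alpha$ there is no such collision before time $t$.

On the remaining event, (S1) and (S2) hold. Goodness on $[0,t+\ep]$ gives (S3), except for $j=n$ and the lattice point $k=0$. In that case the distance is at least $\alpha|V_n-w_n'|-\ep>2\ep$. It remains to take $\delta$ and $\ep$ small.
\end{proof}

For a safe tree, take $G_i,W$ from lemma~\ref{lem-trap} and put
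\[ \Gamma_i=\{(y,w):w\in W,\ y+tw\in X(t)-\ep G_i\ \mathrm{mod}\ \Z^3\}\qquad(i=1,2). \]
These are disjoint subsets of $\mathcal D$, and $\mu(\Gamma_i)\ge\kappa^2\ep^3$.

\begin{lem}\label{lem-room}
For small $\ep$, every safe tree satisfies $\mu(\Gamma_i\setminus\mathcal E_t)\ge\kappa^2\ep^3/2$.
\end{lem}

\begin{proof}
Fix $p\in G_i$. The free particle that is at $X(t)-\ep p$ at time $t$, with velocity $w\in W$, belongs to $\mathcal E_t$ exactly when
\begin{equation}\label{eq-past}
|X(t-a)-X(t)+\ep p+aw|_U\le\ep\quad\text{for some }a\in[0,t].
\end{equation}
For $a\le\alpha$ the vector in \eqref{eq-past} is $\ep p-a(v-w)$. Its length exceeds $\ep$ by lemma~\ref{lem-trap}(a), and is at most $\frac12+2\ep$. So these values of $a$ do not occur.

Since $\Lambda\le1/\ep$, \eqref{eq-lam} allows us to divide $[\alpha,t]$ into $O(\ep^{-2})$ intervals on each of which $\int\jb{V(t-a)}\dd a\le\ep$. If the inequality in \eqref{eq-past} holds somewhere in one of these intervals, then it holds at the left endpoint with $(2+R')\ep$ in place of $\ep$. By \eqref{eq-cube} this confines $w$ to a set of volume $O(\ep^3)$. Altogether the $w\in W$ satisfying \eqref{eq-past} have volume $O(\ep)$. As $g_0$ is bounded, $\mu(\Gamma_i\cap\mathcal E_t)=O(\ep^4)$.
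\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-low}]
By monotonicity in $T$ we may assume $1\le T\le\delta/\ep$. Let $t\in[\alpha,T-\ep]$. Apply lemma~\ref{lem-formula} to the safe trees on $[0,t]$, where $H(\Phi)$ requires one particle in $\Gamma_1\setminus\mathcal E_t$, one in $\Gamma_2\setminus\mathcal E_t$, and all others outside $\mathcal E_t\cup\mathcal D$.

On the resulting event the dynamics does not break up to time $t$. It then breaks in $(t,t+\ep)$ by lemma~\ref{lem-trap}(b), because (S3) and the definition of $\mathcal D$ keep every other particle away. By lemmas~\ref{lem-ineq}, \ref{lem-safe} and~\ref{lem-room}, the probability of this event is at least
\[ \int_{\text{safe}}\frac{(N)_{n+2}}{N^n}\,e^\Lambda\big(1-\mu(\mathcal E_t\cup\mathcal D)\big)^N\Big(\frac{\kappa^2\ep^3}2\Big)^2\dd P_t\ge\frac{N^2}2\cdot\frac{\kappa^4\ep^6}4\cdot\frac14=\frac{\kappa^4\ep^2}{32}. \]
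For distinct $t\in\ep\Z$ these events are disjoint, and at least $T/(2\ep)$ such $t$ lie in $[\alpha,T-\ep]$.
\end{proof}

\begin{proof}[Proof of the lower bounds in theorem~\ref{thm-main}]
An initial overlap has probability $1-(1-\frac43\pi\ep^3)^N\ge c\ep$. Together with theorem~\ref{thm-low}, this shows that the probability $q$ of an overlap or a break before time $T$ is at least $c\Delta$, for every $T\ge0$.

In model (A) both $\hat P_T$ and $\hat f^N_T$ have mass at most $1-q$. In model (B), let $\mathcal R$ be the set of trees with $w_j=w_i'$ for some $i<j$. Then $P_T(\mathcal R^c)=1$, since each $w_j$ has a conditional density, whereas $\hat P_T(\mathcal R^c)\le1-q$. The last assertion of (ii) is theorem~\ref{thm-low}.
\end{proof}

\section{The Maxwellian Background}\label{sec-max}

We now consider model (B) with $g_0=M$. For a system with $N'$ background particles, let $\E_{N'}$ denote integration over the configurations without overlap, with respect to the Maxwellian density in all $N'+1$ velocities. This measure has mass $\zeta_{N'}=(1-\frac43\pi\ep^3)^{N'}$. The next two lemmas are standard, and their proofs are recalled in section~\ref{sec-aux}.

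\begin{lem}\label{lem-flux}
The flow is defined almost everywhere for all $t\in\R$ and preserves $\E_{N'}$. For $H\ge0$ and every time interval $I$,
\[ \E_{N'}\sum_{\text{collisions in }I}H(v,w,\nu)=N'\ep^2\zeta_{N'-1}|I|\iiint H\,M(v)\beta(v,w,\nu)\dd\nu\dd w\dd v , \]
where $v,w$ are the incoming velocities.
\end{lem}

\begin{lem}\label{lem-mix}
For any two initial states, the laws of the jump process at time $t$ differ in norm by at most $Ce^{-ct}$.
\end{lem}

Along a trajectory $z(s)=(x(s),v(s))$ of the particle system, define $\mathcal E_s$ as in section~\ref{sec-emp} and put $\eta_s=\mu(\mathcal E_s)$. Let $\chi_s(w,\nu)=1$ if the free particle that is at $(x(s)+\ep\nu,w)$ at time $s$ stays at distance more than $\ep$ from the tagged particle during $[0,s)$. Otherwise let $\chi_s(w,\nu)=0$. The rate of collisions that the past forbids is
\[ \mathcal S_s=\iint(1-\chi_s(w,\nu))\,\beta(v(s),w,\nu)\dd\nu\dd w . \]

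\begin{lem}\label{lem-shadow}
For all $s\ge0$ we have $\E_{N-1}\big[\mathcal S_s+\eta_s\lambda(v(s))\big]\le C(\ep+\ep^2s)$.
\end{lem}

\begin{proof}
By \eqref{eq-tube}, stationarity and the Cauchy-Schwarz inequality, $\E_{N-1}[\eta_s\lambda(v(s))]\le C(\ep^3+\ep^2s)$.

Write $v=v(s)$, and let $a_*$ be the time elapsed since the last collision before $s$, using the flow at negative times if necessary. If $a_*\le b$, every velocity taken during $[s-b,s]$ is the incoming or outgoing velocity of a collision in that interval. Lemma~\ref{lem-flux} therefore gives
\begin{equation}\label{eq-recent}
\E_{N-1}\Big[\one_{a_*\le b}\sup_{s-b\le s'\le s}\jb{v(s')}^7\Big]\le Cb .
\end{equation}

Suppose that $(v-w)\cdot\nu>0$ and $\chi_s(w,\nu)=0$. Then for some $a\in(0,s]$,
\[ |x(s)-x(s-a)-aw|_U\le2\ep . \]
If $a\le a_*$, the earlier contact must be with a periodic image, and so $a|v-w|\ge1/2$. We split according to the size of $a$.

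If $a\le\ep$, then $a_*\le\ep$ or $1\le2\ep|v-w|$. This case contributes at most $C\jb v\one_{a_*\le\ep}+C\ep\jb v^2$ to $\mathcal S_s$, and its integral is $O(\ep)$.

Let $a\in[m\ep,(m+1)\ep]$ with $1\le m\le s/\ep$, and let $u_m$ be the mean of $|v(s-a')|$ over $a'$ in this interval. Then
\[ |x(s)-x(s-m\ep)-m\ep w|_U\le\ep(2+|w|+u_m). \]
Moreover $a_*\le2m\ep$ or $1\le(4m\ep|v-w|)^3$. Apply \eqref{eq-cube} on each cube of a unit grid, and sum using the Gaussian decay of $M$. The contribution to $\mathcal S_s$ is at most
\begin{multline*}
C\ep^3\jb{u_m}^3\jb v^4\big(1+(m\ep)^{-3}\big)\big(\one_{a_*\le2m\ep}+\min\{1,(m\ep)^3\}\big)\\
\le C\ep^3\jb{u_m}^3\jb v^4\big(1+(m\ep)^{-3}\one_{a_*\le2m\ep}\big).
\end{multline*}
By stationarity, H\"older's inequality and \eqref{eq-recent}, its integral is at most $C(\ep^3+\ep m^{-2})$. Summing over $m$ gives $C(\ep^2s+\ep)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-max}]
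Define three measures by their action on functions $H\ge0$ of $(s,z(0),z(s^-),w,\nu)$:
\begin{align*}
\gamma(H)&=\E_N\sum_{\text{collisions}}H,\\
\bar\gamma(H)&=\E_N\iiint H\,\beta(v(s),w,\nu)\dd\nu\dd w\dd s,\\
\gamma_0(H)&=\E_{N-1}\iiint H\,\chi_s(1-\eta_s)\,\beta(v(s),w,\nu)\dd\nu\dd w\dd s .
\end{align*}
We claim that $\gamma\ge\gamma_0$ and $\bar\gamma\ge\gamma_0$. A background particle has no influence on the system before its first contact. Fix the other particles, and parametrize its initial data by the time and marks $(s,\nu,w)$ of this contact. Then $\mu$ becomes $\ep^2\chi_s\beta\dd\nu\dd w\dd s$; this is a form of Mecke's formula. Counting only first contacts and summing over the $N=\ep^{-2}$ labels gives $\gamma\ge\gamma_0$. For the second inequality, restrict $\bar\gamma$ to the event that particle $N$ lies outside the set $\mathcal E_s$ of the system without it.

Next we compare the masses of $\{s\in I\}$ for an interval $I$. With $\bar\lambda=\int\lambda M\dd v$, lemma~\ref{lem-flux} gives
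\[ \bar\gamma(I)=\zeta_N\bar\lambda|I|\le\zeta_{N-1}\bar\lambda|I|=\gamma(I)=\E_{N-1}\int_I\lambda(v(s))\dd s . \]
Since $1-\chi_s(1-\eta_s)\le(1-\chi_s)+\eta_s$, lemma~\ref{lem-shadow} yields
\begin{equation}\label{eq-gam}
|\gamma-\bar\gamma|(I)\le(\gamma-\gamma_0)(I)+(\bar\gamma-\gamma_0)(I)\le C\int_I(\ep+\ep^2s)\dd s .
\end{equation}

Write $f_0=\psi M$ with $0\le\psi\le K$, and let $|\varphi|\le1$. Let $\varphi_s(z)$ be the expectation of $\varphi$ at time $t-s$ for the jump process started at $z$. Conditioning on the first jump shows that, along any free flight, $\varphi_s(z(s))$ is absolutely continuous with derivative $-L\varphi_s(z(s))$. We follow $\varphi_s(z(s))$ along a particle trajectory from $0$ to $t$, multiply by $\psi(z(0))$ and apply $\E_N$. This gives
\begin{gather*}
\int\varphi\dd\hat f^N_t-\zeta_N\int\varphi\dd f_t=(\gamma-\bar\gamma)(H),\\
H=\one_{s\le t}\,\psi(z(0))\big(\varphi_s(x,v')-\varphi_s(x,v)\big),
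\end{gather*}
where $(x,v)=z(s^-)$. By lemma~\ref{lem-mix}, $|H|\le CKe^{-c(t-s)}$. The first assertion now follows from \eqref{eq-gam} and $1-\zeta_N\le C\ep$.

Both evolutions are linear in $f_0$ and do not increase mass. For a general density, apply the estimate to $\min\{f_0,KM\}$, then let $\ep\to0$ and finally $K\to\infty$.
\end{proof}

\section{Proof of auxiliary results}\label{sec-aux}

\subsection{Particle dynamics}

\begin{proof}[Proof of lemma~\ref{lem-trap}]
Fix two distinct points of the support of $g_0$, at distance $2\rho_0$. One of them, $w_0$, satisfies $|v-w_0|\ge\rho_0$. Let $W$ be the ball of radius $\theta\rho_0$ about $w_0$, where $\theta>0$ will be small. We measure lengths in units of $\ep$ and velocities in units of $|v-w_0|$, so that the unit of time is at most $\ep/\rho_0$.

Put $\sigma=1/50$. Choose unit vectors $q_1,q_2$ with
\[ q_1\cdot q_2=-\tfrac12,\qquad q_1\cdot(v-w_0)=-\sigma,\qquad q_2\cdot(v-w_0)=-4\sigma . \]
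This is possible because these conditions prescribe a projection of the unit vector $v-w_0$ of squared length $28\sigma^2<1$. Let $G_1$ and $G_2$ be the balls of radius $\theta^2$ about $(1+\theta)q_1$ and $(1+9\theta)q_2$. Then (a) holds for small $\theta$.

Let $p_i$ now be the current position of the tagged particle relative to particle $i$, and put $h_i=(|p_i|^2-1)/2$. In free flight
\[ \dot h_i=p_i\cdot(v-w_i),\qquad \ddot h_i=|v-w_i|^2 . \]
A collision with particle $j$ at which $\dot h_j=-u$ adds $up_j$ to $v$. It therefore adds $u\,p_1\cdot p_2$ to $\dot h_i$ for the other particle $i$. Afterwards $\dot h_j=0$ in model (A), and $\dot h_j=u$ in model (B).

Initially $h_1=\theta+O(\theta^2)$ and $h_2=9\theta+O(\theta^2)$. The first collision is thus with particle $1$, at time $\theta/\sigma+O(\theta^2)$. Just after it,
\[ h_2=5\theta+O(\theta^2),\qquad \dot h_2=-\tfrac92\sigma+O(\theta). \]

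In model (B) we also have $\dot h_1=\sigma+O(\theta)$. Particle $2$ is hit after a time $O(\theta)$. After that collision $0<h_1=O(\theta)$, $\dot h_1=\sigma-\frac94\sigma+O(\theta)<0$ and $\dot h_2=\frac92\sigma+O(\theta)$. So particle $1$ is hit again after a further time $O(\theta)$.

In model (A) we argue by induction, for as long as
\begin{equation}\label{eq-boot}
\tfrac12\le|v-w_i|\le2\quad(i=1,2),\qquad \tfrac25\le-p_1\cdot p_2\le\tfrac35 .
\end{equation}
Suppose that just after a collision with particle $i$ the other particle $j$ satisfies
\begin{equation}\label{eq-ind}
h_j=h>0,\qquad \dot h_j=-u<0,\qquad h\le u^2/200 .
\end{equation}
For small $\theta$ this holds after the first collision. After a further time $s$ we have $h_j\le h-us+2s^2$, so particle $j$ is reached at some $s\le2h/u$. At that moment
\[ \tfrac{24}{25}u\le-\dot h_j\le u,\qquad 0<h_i\le2s^2\le\tfrac h{25},\qquad 0\le\dot h_i\le4s\le\tfrac u{25}. \]
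The collision is regular. After it, the new values $\tilde h=h_i$ and $\tilde u=-\dot h_i$ satisfy
\[ 0<\tilde h\le\frac h{25},\qquad \frac u3\le\Big(\frac25\cdot\frac{24}{25}-\frac1{25}\Big)u\le\tilde u\le\frac35u . \]
Hence \eqref{eq-ind} holds again, and $\tilde h/\tilde u\le\frac3{25}h/u$.

The flight times are therefore dominated by a geometric series with sum $O(\theta)$. The total change of $v$ is at most $\sigma+\frac52\cdot\frac92\sigma+O(\theta)\le\frac14+O(\theta)$. It follows that $p_i=q_i+O(\theta)$ throughout, and that \eqref{eq-boot} persists with strict inequalities. So infinitely many collisions occur within time $O(\theta)$.

In both models the elapsed time and the displacement from free flight are $O(\theta)$ in the chosen units. This gives (b), once $\theta$ is small in terms of $\rho_0$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem-flux}]
We recall Alexander's argument, as in \cite[Prop.~4.1.1]{GST}. Fix $\ep$ and $N'$, and restrict to configurations whose velocity vector has length at most $R$. Those with two background particles within $\ep+4R\delta$ of the tagged one have measure $O(\delta^2)$. From almost every other configuration, the motion during a time $\delta$ contains at most one collision and preserves Lebesgue measure. So the configurations that enter the exceptional set at one of the times $k\delta\le T$ have measure $O(\delta)$. Let $\delta\to0$, then $R,T\to\infty$, and reverse time. Since energy is conserved, $\E_{N'}$ is invariant.

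The stated identity is the flux of this invariant measure through the incoming part of the collision boundary. Each of the $N'$ particles contributes the flux element $\ep^2[(v-w)\cdot\nu]_+\dd\nu$. The others are only required not to overlap the tagged particle, which gives $\zeta_{N'-1}$.
\end{proof}

\subsection{The jump process}

\begin{proof}[Proof of lemma~\ref{lem-mom}]
Jumps with $|w|>|v|$ have rate at most $2\pi\int|w|g_0\dd w$, so there are finitely many of them in bounded time. The other jumps have rate at most $2\pi|v|g_0(w)\dd w$ and increase $|v|$ by at most $|w|$. Their generator thus maps $\jb v$ to at most $C\jb v$, and they cannot accumulate. Hence $t_i\to\infty$.

Now let the data be admissible. By lemma~\ref{lem-kin}, the mean of $|v'|^2$ given $v,w$ is $(|v|^2+|w|^2)/2$. The mean of $|v'|$ is therefore at most $(|v|+|w|)/\sqrt2$, and
\[ L\jb v\le\pi\int|v-w|\big(|w|-\tfrac14|v|\big)g_0(w)\dd w\le C-c\jb v^2 . \]
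Dynkin's formula, stopped at $t_i$, and the limit $i\to\infty$ give
\[ \int_0^T\E\jb{V(t)}^2\dd t\le C(\E\jb{v_0}+T). \]
Since $\iint\beta\jb{v'}\dd\nu\dd w\le C\jb v^2$, this bounds $\E\sum_i\one_{t_i\le T}\jb{V_i}$, and hence $\E n=\E\Lambda$. It also justifies Dynkin's formula without stopping. So $y(t)=\E\jb{V(t)}$ is absolutely continuous and $\dot y\le C-cy^2$. This gives $y(t)\le\max\{y(0),C\}$ and $y(1)\le C$, with $C$ depending only on $g_0$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem-mix}]
By lemma~\ref{lem-mom} there is $R$ such that $|V(1)|\le R$ with probability at least $1/2$, from any initial state. For $g_0=M$ the jump rate from $v$ to $v'$ has density
\[ \frac1{\sqrt{2\pi}\,|v-v'|}\exp\Big(-\frac{(v'\cdot(v-v'))^2}{2|v-v'|^2}\Big), \]
which is bounded below on bounded sets.

Start from $|v|\le R$, and consider paths with exactly two jumps in $[0,3]$, at times $s_1\in(0,1)$ and $s_2\in(2,3)$, with $|V_1|,|V_2|\le1$. On this set the density of $(s_1,s_2,V_1,V_2)$ is bounded below. For fixed $s_1,s_2,V_2$, the map $V_1\mapsto X(3)$ is a dilation by $s_2-s_1\in(1,3)$ followed by a translation, so it covers $U$. Thus, from any initial state, the law at time $4$ dominates a fixed multiple of Lebesgue measure on $U\times\{|v|\le1\}$. Doeblin's theorem completes the proof.
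\end{proof}

\end{document}
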